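\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,breaklinks]{hyperref}

\title{On the perversity of Rickard complexes of separable elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\below}{\trianglelefteq}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
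\newtheorem{Definition}[equation]{Definition}
\newtheorem{Question}[equation]{Question}
\newtheorem{Remark}[equation]{Remark}

\begin{document}

\begin{abstract}
Gossow and Yacobi proved that, in a categorical representation of a simply-laced semisimple Lie algebra, the Rickard complex of a separable element of the Weyl group is a perverse equivalence. It follows that separable elements permute canonical bases up to signs and lower-order terms. We give a short proof. The known proof starts from the theorem of Halacheva, Licata, Losev and Yacobi on the longest element, which rests on the structure theory of $2$-representations. We use neither, and we reprove their theorem along the way. Our only inputs are the crystal structure on simple objects and the standard properties of Rickard complexes in ranks one and two. We also correct the signs in the perversity function.

\smallskip\noindent
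{\bf Keywords.} Perverse equivalences, Rickard complexes, crystals, canonical bases
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Set-up}
Fix a simply-laced semisimple Lie algebra $\fg$, with Dynkin diagram $I$ and Weyl group $W$, and suppose that $\fg$ acts on an abelian category $\cC$. The simple objects of weight zero form a basis $\BB$ of a $W$-module $U$, and the action of each $w\in W$ lifts to an autoequivalence $\Theta_w$ of $D^b(\cC)$, the Rickard complex of $w$.

\begin{Question}\label{quest}
What is the image of a simple object under $\Theta_w$?
\end{Question}

The first answers concern the based module $(U,\BB)$ and predate the categories. Lusztig \cite{Lu}, Mathas \cite{Ma}, Berenstein--Zelevinsky \cite{BZ} and Stembridge \cite{St} found that the longest element permutes canonical and Kazhdan--Lusztig bases up to sign. Rhoades \cite{Rh} did the same for the long cycle on rectangular Specht modules. The categorical counterpart of such a statement is that $\Theta_w$ is a perverse equivalence. This was shown for $\fsl_2$ by Chuang and Rouquier \cite{CR,CR2}, and for the longest element in general by Halacheva, Licata, Losev and Yacobi \cite{HLLY}, following work of Losev on category $\mathcal O$ \cite{Lo}.

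\subsection{Separable elements}
For $J\subseteq I$, write $w_J$ for the longest element of the parabolic subgroup $W_J$, and $\xi_J$ for the corresponding Sch\"utzenberger involution of the crystal of $\cC$. To a chain $\cZ=(I_1,\dots,I_r)$ of subdiagrams $I\supseteq I_1\supseteq\dots\supseteq I_r$ we attach
\[
w_\cZ=w_{I_1}\cdots w_{I_r},\qquad \xi_\cZ=\xi_{I_1}\circ\dots\circ\xi_{I_r}.
\]
The elements $w_\cZ$ are called \emph{separable} \cite{GG,GY}. Our purpose is to give a simpler proof of the answer that Gossow and Yacobi found to Question \ref{quest} for these elements.

\begin{Theorem}[{\cite[Theorems 1.7 and 3.12]{GY}}]\label{thm:A}
If $w=w_\cZ$ is separable, then $\Theta_w$ is a perverse equivalence, and it induces the bijection $\xi_\cZ$ on simple objects.
\end{Theorem}

Theorem \ref{thm:main} specifies the filtrations and the perversity function. It covers all the filtrations allowed in \cite{GY}, and all weights. Passing to the Grothendieck group gives the following.

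\begin{Theorem}[{\cite[Theorem 4.9]{GY}}]\label{thm:B}
The element $w_\cZ$ acts on $(U,\BB)$ by $\xi_\cZ$ up to signs and lower-order terms.
\end{Theorem}

\subsection{Methodology}
The existing proof has two parts. In \cite{HLLY}, the complex of the longest element is shown to be t-exact up to shift on minimal categorifications. This is transferred to other categories by Rouquier's structure theorem for isotypic $2$-representations and a Jordan--H\"older filtration. A further theorem identifies the bijection. In \cite{GY} these equivalences are then composed. Composition does not preserve perversity in general, so this requires an analysis of how filtrations by Serre subcategories are refined and transported.

We follow one simple object at a time. For a simple object $L$, let $\Lambda_J(L)$ consist of the simple objects that the Chevalley functors of $\fg_J$ produce from $L$ and that lie outside its crystal component. We show that
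\[
\Theta_{w_J}(L)\ \text{ is a shift of }\ \xi_J(L)\ \text{ modulo }\ \Lambda_J(L).
\]
There are two reasons. First, a composition factor of the cohomology that lies in the component of $L$ survives when we raise it to the highest weight, and there the complex has only one term. So all these factors occur in one degree. Second, their multiplicities therefore form a non-negative integer matrix whose square is the identity, and such a matrix is a permutation matrix. These congruences can be composed along $\cZ$ in a few lines. Filtrations appear only in the last step, and Theorem \ref{thm:B} does not need them at all.

Several ideas are borrowed. The commutation relation in Lemma \ref{lem:comm}, and the plan of using it to reach an extremal weight, come from \cite{HLLY}. We derive the relation by the classical reduction to rank two \cite[Proposition 8.20]{J}, in place of their marked words. The preorder behind $\Lambda_J(L)$ is a cell preorder in the sense of \cite{KL}, and Lemma \ref{lem:cell} is close to the filtrations in \cite[Chapter 27]{Lubook} and \cite[Section 3]{HLLY}. Our induction along $\cZ$ is modelled on the one used for Kazhdan--Lusztig bases in \cite[Appendix B]{GY}.

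\subsection{Organisation of paper}
Section \ref{sec:2} states the facts that we quote. Section \ref{sec:3} proves Theorem \ref{thm:A}. Section \ref{sec:4} proves Theorem \ref{thm:B} and specialises it to canonical bases.

\section{Representations, crystals and Rickard complexes}\label{sec:2}

\subsection{Basic objects}
We write $e_i,f_i,h_i$ for the Chevalley generators, $\alpha_i$ for the simple roots, and $i\sim j$ for adjacent nodes. For $J\subseteq I$, let $\fg_J$ be the corresponding semisimple subalgebra and $\preceq_J$ the dominance order on its weights. Let $\hgt_J$ be the linear function on these weights with $\hgt_J(\alpha_j)=1$ for $j\in J$. We evaluate it on weights of $\fg$ by restriction. Define $i\mapsto i^*$ by $w_I\alpha_i=-\alpha_{i^*}$, and note that $\hgt_J(w_J\mu)=-\hgt_J(\mu)$.

Throughout, $\cC=\bigoplus_\mu\cC_\mu$ is a categorical representation of $U(\fg)$ over a field \cite{Ro}, with exact Chevalley functors $\sE_i,\sF_i$. As in \cite{GY}, objects have finite length and the set $\SS=\bigsqcup_\mu\SS_\mu$ of isomorphism classes of simple objects is finite. Thus $\SS$ is a basis of the finite-dimensional $\fg$-module $V=[\cC]_\CC$. We set $U=V_0$ and $\BB=\SS_0$.

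A \emph{$J$-monomial} is a composition, possibly empty, of functors $\sE_j$ and $\sF_j$ with $j\in J$. Serre subcategories of $\cC$ correspond to subsets of $\SS$. We call a subset \emph{$J$-closed} if its Serre subcategory is stable under all $J$-monomials, that is, if it is a categorical $\fg_J$-subrepresentation.

\subsection{Crystals}
For $L\in\SS$ put $\varepsilon_i(L)=\max\{n\mid \sE_i^nL\ne0\}$. We use the following standard facts \cite[Proposition 5.20]{CR}, \cite[Theorem 4.31]{BD}.
\begin{enumerate}
\item[(C1)] If $\sE_iL\neq0$, then its socle $\tilde e_iL$ is simple. Up to isomorphism it is the only composition factor $M$ of $\sE_iL$ with $\varepsilon_i(M)=\varepsilon_i(L)-1$. The analogous statement holds for $\sF_iL$ and its socle $\tilde f_iL$.
\item[(C2)] The operators $\tilde e_i,\tilde f_i$ make $\SS$ into the crystal of $V$.
\end{enumerate}

A \emph{$J$-component} is a connected component of $\SS$ under the $\tilde e_j,\tilde f_j$ with $j\in J$. It is the crystal of an irreducible $\fg_J$-module, and we write $\tau_J(L)$ for the highest weight of the $J$-component of $L$. The involution $\xi_I$ is the unique map that preserves each $I$-component and satisfies
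\begin{equation}\label{eq:xi}
\wt(\xi_IL)=w_I\wt(L),\qquad \xi_I\tilde f_i=\tilde e_{i^*}\xi_I,\qquad \xi_I\tilde e_i=\tilde f_{i^*}\xi_I.
\end{equation}
The involution $\xi_J$ is defined in the same way for $\fg_J$. It sends $\SS_\mu$ to $\SS_{w_J\mu}$.

\subsection{Rickard complexes}
The Rickard complex $\Theta_i:D^b(\cC_\mu)\to D^b(\cC_{s_i\mu})$ is a bounded complex of exact functors \cite[Section 6.1]{CR}. Put $n=\langle h_i,\mu\rangle$. The term in degree $-b$ is
\[
\sE_i^{(b-n)}\sF_i^{(b)}\quad\text{if } n\le0,\qquad\qquad \sF_i^{(b)}\sE_i^{(b-n)}\quad\text{if } n>0,
\]
where negative divided powers are zero. For $n>0$ many authors shift this complex so that it ends in degree zero. That choice adds a constant to each perversity function below, and changes nothing in weight zero.

We quote three facts, each of which involves at most two nodes of $I$.
\begin{enumerate}
\item[(R1)] The functor $\Theta_i$ is an equivalence. Its inverse is the adjoint complex, whose terms are also summands of $\{i\}$-monomials. It acts on $V$ by $\exp(e_i)\exp(-f_i)\exp(e_i)$. This operator is $s_i$ on $U$, and its square is a sign on each weight space \cite[Section 6]{CR}.
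\item[(R2)] The $\Theta_i$ satisfy the braid relations up to isomorphism \cite[Theorem 6.3]{CK}.
\item[(R3)] For distinct $i,j\in I$ there are isomorphisms
\[
\sE_i\Theta_i\cong\Theta_i\sF_i[1],\qquad
\sF_i\Theta_j\cong\Theta_j\sF_i\ \ (i\not\sim j),\qquad
\sF_j\Theta_i\Theta_j\cong\Theta_i\Theta_j\sF_i\ \ (i\sim j).
\]
\end{enumerate}
The first isomorphism in (R3) is \cite[Theorem 1.3]{V}; see also \cite[Section 4]{Ca}. The second holds because $\sF_i$ commutes with the $\fsl_2$-action at $j$. The third is the computation from which Cautis and Kamnitzer deduce (R2) \cite[Corollary 5.4 and Section 6]{CK}. In the form stated here it is the composite of the two formulas in \cite[Theorem 4.2]{Mc}. (The papers \cite{V,Mc} work with the inverse complex, and the shift $[-1]$ of \cite{V} is our $[1]$.) These facts also underlie the proof in \cite{HLLY,GY}.

By (R2), a reduced expression $x=s_{i_1}\cdots s_{i_\ell}$ defines $\Theta_x=\Theta_{i_1}\cdots\Theta_{i_\ell}$ up to isomorphism. We abbreviate $\Theta_J=\Theta_{w_J}$.

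\section{Perverse equivalences}\label{sec:3}

\subsection{Definition and a criterion}
A \emph{factor} of a complex $Y$ in degree $k$ is a composition factor of $H^k(Y)$. For $S\subseteq\SS$, let $D_S\subseteq D^b(\cC)$ consist of the complexes with all factors in $S$. This is the triangulated subcategory generated by $S$. We write
\[
Y\equiv Z\pmod S
\]
if $Y$ and $Z$ are joined by a zigzag of morphisms whose cones lie in $D_S$. Two properties will be used.
\begin{enumerate}
\item[(M1)] Suppose that, counted with multiplicity, $Y$ has just one factor outside $S$, namely $N$ in degree $-d$. Then $Y\equiv N[d]\pmod S$. Indeed, truncation joins $Y$ to $H^{-d}(Y)[d]$, and $N$ is a subquotient of $H^{-d}(Y)$.
\item[(M2)] A triangulated functor that sends $S$ into $D_{S'}$ turns congruences modulo $S$ into congruences modulo $S'$.
\end{enumerate}

Let $\Phi:D^b(\cC_\mu)\to D^b(\cC_\nu)$ be an equivalence. Take a chain $\varnothing=B(0)\subseteq\dots\subseteq B(m)=\SS_\mu$, a similar chain $B'(\bullet)$ in $\SS_\nu$, and integers $p(1),\dots,p(m)$.

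\begin{Definition}[\cite{CR2}]
The equivalence $\Phi$ is \emph{perverse} with respect to $(B(\bullet),B'(\bullet),p)$ if, for each $k$, it maps $D_{B(k)}$ onto $D_{B'(k)}$ and the induced functor
\[
\Phi[-p(k)]:D_{B(k)}/D_{B(k-1)}\longrightarrow D_{B'(k)}/D_{B'(k-1)}
\]
is t-exact for the t-structures inherited from $D^b(\cC)$.
\end{Definition}

These functors match the simple objects of the hearts, so $\Phi$ induces a bijection $\SS_\mu\to\SS_\nu$. The following criterion is standard (cf.\ \cite{CR2}).

\begin{Lemma}\label{lem:crit}
Let $\xi:\SS_\mu\to\SS_\nu$ be a bijection. Suppose that
\[
\Phi L\equiv\xi(L)[p(k)]\pmod{\xi B(k-1)}
\]
for all $k$ and all $L\in B(k)\setminus B(k-1)$. Then $\Phi$ is perverse with respect to $(B(\bullet),\xi B(\bullet),p)$, and it induces $\xi$.
\end{Lemma}

\begin{proof}
Assume inductively that $\Phi D_{B(k-1)}=D_{\xi B(k-1)}$, and let $L$ range over $B(k)\setminus B(k-1)$. By the congruence, adjoining the objects $\Phi L$ to this category generates the same triangulated subcategory as adjoining the objects $\xi(L)$. Hence $\Phi D_{B(k)}=D_{\xi B(k)}$.

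On the quotients, $\Phi[-p(k)]$ sends $L$ to $\xi(L)$. The two halves of the t-structure on the source consist of the iterated extensions of the $L[n]$ with $n\ge0$ and with $n\le0$ respectively. The same holds on the target for the $\xi(L)[n]$. So the functor is t-exact.
\end{proof}

\subsection{The cell preorder}
For $L,M\in\SS$, write $M\below_JL$ if $M$ is a composition factor of $\sG L$ for some $J$-monomial $\sG$. By exactness this is a preorder, and its lower sets are the $J$-closed sets. By (C1), the elements of a $J$-component are equivalent under $\below_J$, so $J$-closed sets are unions of $J$-components. If $J'\subseteq J$, then $M\below_{J'}L$ implies $M\below_JL$. Put
\[
\Lambda_J(L)=\{M\in\SS\mid M\below_JL \text{ and $M$ is not in the $J$-component of $L$}\}.
\]

\begin{Lemma}\label{lem:cell}
Let $L\in\SS$.
\begin{enumerate}
\item If $M\in\Lambda_J(L)$, then $\tau_J(M)\prec_J\tau_J(L)$.
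\item The set $\Lambda_J(L)$ is $J$-closed, and it contains $\Lambda_J(M)$ whenever $M\below_JL$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $L^+$ and $M^+$ be the highest elements of the $J$-components of $L$ and $M$. Then $M^+$ is a composition factor of $\sG L^+$ for some $J$-monomial $\sG$. Since $\sE_jL^+=0$ for all $j\in J$, the vector $[L^+]$ generates a $\fg_J$-module of highest weight $\tau_J(L)$. This module contains the nonzero vector $[\sG L^+]$, which has weight $\tau_J(M)$. So $\tau_J(M)\preceq_J\tau_J(L)$. Equality would make $[\sG L^+]$ a multiple of $[L^+]$, forcing $M^+=L^+$.

(2) Suppose that $N\below_JM\below_JL$ and that at least one of these two steps changes the component. Then $\tau_J(N)\prec_J\tau_J(L)$ by (1), so $N\in\Lambda_J(L)$.
\end{proof}

\subsection{The longest element}

\begin{Lemma}\label{lem:comm}
For every $i\in I$ we have $\sE_{i^*}\Theta_I\cong\Theta_I\sF_i[1]$.
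\end{Lemma}

\begin{proof}
We first show, by induction on $\ell(x)$, that $\sF_k\Theta_x\cong\Theta_x\sF_i$ whenever $x\alpha_i=\alpha_k$. If $x\ne1$, choose $j$ with $x\alpha_j<0$; then $j\ne i$. Write $x=yu$, where $u\in W_{\{i,j\}}$ and $y$ is shortest in $xW_{\{i,j\}}$. Then $\Theta_x\cong\Theta_y\Theta_u$, the roots $y\alpha_i$ and $y\alpha_j$ are positive, and $u\neq1$. Since $y(u\alpha_i)$ is simple, the root $u\alpha_i$ must be simple. Hence $u=s_j$ if $i\not\sim j$, and $u=s_is_j$ if $i\sim j$. Now apply (R3) to $u$ and the induction hypothesis to $y$.

Take $x=w_Is_i$. Then $x\alpha_i=\alpha_{i^*}$ and $\Theta_I\cong\Theta_{i^*}\Theta_x$, so
\[
\sE_{i^*}\Theta_I\cong\Theta_{i^*}\sF_{i^*}\Theta_x[1]\cong\Theta_I\sF_i[1].\qedhere
\]
\end{proof}

\begin{Proposition}\label{prop:long}
Let $J\subseteq I$, $L\in\SS_\mu$ and $\epsilon=\pm1$. Then
\[
\Theta_J^{\epsilon}L\equiv\xi_J(L)\big[\hgt_J(\mu)+\epsilon\hgt_J(\tau_J(L))\big]\pmod{\Lambda_J(L)}.
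\]
\end{Proposition}

\begin{proof}
By restricting the action to $\fg_J$ we may assume that $J=I$, and we drop this subscript. Let $\Gamma$ be the component of $L$, and put $\lambda=\tau(L)$ and $\Lambda=\Lambda(L)$. The sets $\Lambda$ and $\Gamma\cup\Lambda$ are closed. By (R1), the functors $\Theta^{\pm1}$ therefore preserve $D_\Lambda$ and $D_{\Gamma\cup\Lambda}$. Let $\cB$ be the Serre subcategory generated by $\Gamma\cup\Lambda$. For $M\in\Gamma$ put $d(M)=\hgt(\wt(M)+\lambda)$.

\smallskip
\emph{Step 1: if $Y\in\cB$ has weight $w_I\lambda$, then $\Theta Y$ is concentrated in degree zero.}
We show by induction on length that $\Theta_xY\in\cB$ for all $x\in W$. Suppose this holds for $x$, and let $\ell(s_ix)>\ell(x)$. Then $x^{-1}\alpha_i>0$, so $\langle h_i,xw_I\lambda\rangle\le0$. The weights of $\cB$ form a $W$-invariant set, and by Lemma \ref{lem:cell} they are all $\succeq w_I\lambda$. Hence $xw_I\lambda-\alpha_i=x(w_I\lambda-x^{-1}\alpha_i)$ is not among them. Thus $\sF_i$ kills $\Theta_xY$, and only the degree zero term of $\Theta_i$ is nonzero on this object.

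\smallskip
\emph{Step 2: if $M\in\Gamma$, then the factors of $\Theta M$ that lie in $\Gamma$ all occur in degree $-d(M)$.}
Let $N\in\Gamma$ be a factor in degree $k$. Choose $i_1,\dots,i_d$ so that $\tilde e_{i_d^*}\cdots\tilde e_{i_1^*}N$ is the highest element of $\Gamma$. Since $N$ has weight $w_I\wt(M)$, we have $d=d(M)$. By Lemma \ref{lem:comm},
\[
\sE_{i_d^*}\cdots\sE_{i_1^*}\,\Theta M\;\cong\;\Theta(\sF_{i_d}\cdots\sF_{i_1}M)[d].
\]
By exactness, the left side has nonzero cohomology in degree $k$. The object $\sF_{i_d}\cdots\sF_{i_1}M\in\cB$ has weight $w_I\lambda$, so by Step 1 the right side is concentrated in degree $-d$. Hence $k=-d$.

\smallskip
\emph{Step 3: there is exactly one such factor.}
The $\fg$-module $\overline V=\CC(\Gamma\cup\Lambda)/\CC\Lambda$ has basis $\Gamma$. Define an operator $A$ on $\overline V$ by
\[
A[M]=(-1)^{d(M)}[\Theta M].
\]
By Step 2, the matrix entries of $A$ are the multiplicities of the factors in question, so they are non-negative integers. A reduced word for $w_I$ read backwards is again one. Cancelling from the middle with (R1), we see that $\Theta^2$ acts on each weight space by a sign. So does $A^2$, and non-negativity gives $A^2=1$.

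In particular no column of $A$ is zero, so $A$ cannot decrease the sum of the coordinates of a non-negative vector. As $A(A[M])=[M]$, it follows that $A[M]=[\psi M]$ for an involution $\psi$ of $\Gamma$. By (M1),
\begin{equation}\label{eq:psi}
\Theta M\equiv\psi(M)[d(M)]\pmod\Lambda\qquad\text{for all } M\in\Gamma.
\end{equation}

\smallskip
\emph{Step 4: $\psi=\xi$.}
The crystal structure of $\Gamma$ can be read off from $\overline V$. Indeed, for $n\le\varepsilon_i(M)$ the object $\sE_i^nM$ has the composition factor $\tilde e_i^{\,n}M\in\Gamma$. So $\varepsilon_i(M)$ is the largest $n$ with $e_i^n[M]\ne0$ in $\overline V$, and then (C1) singles out $\tilde e_iM$ among the terms of $e_i[M]$. The same rule recovers $\tilde f_i$ from $f_i$.

Since $f_i$ lowers $d$ by one, Lemma \ref{lem:comm} gives $Af_i=e_{i^*}A$. As $A$ permutes the basis, we obtain $\psi\tilde f_i=\tilde e_{i^*}\psi$, and hence also $\psi\tilde e_i=\tilde f_{i^*}\psi$ because $\psi^2=1$. Finally $\psi$ acts on weights by $w_I$. These are the conditions \eqref{eq:xi}.

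\smallskip
The case $\epsilon=1$ is now \eqref{eq:psi} with $M=L$. For $\epsilon=-1$, take $M=\xi(L)$, so that $d(M)=\hgt(\lambda-\mu)$, and apply $\Theta^{-1}$ to \eqref{eq:psi} using (M2).
\end{proof}

\subsection{Separable elements}
Fix a chain $\cZ=(I_1,\dots,I_r)$ and let $w=w_\cZ$. Lengths do not add in the product that defines $w$, and this introduces inverses.

\begin{Lemma}\label{lem:braid}
We have $\Theta_w\cong\Theta_{I_1}\Theta_{I_2}^{-1}\Theta_{I_3}\cdots\Theta_{I_r}^{(-1)^{r-1}}$.
\end{Lemma}

\begin{proof}
Let $\sigma_x$ be the positive lift of $x\in W$ to the braid group, and let $\iota$ be the automorphism that inverts each generator. Then $\iota(\sigma_x)=(\sigma_{x^{-1}})^{-1}$, so $\iota$ inverts each $\sigma_{w_J}$. Write $w=w_{I_1}u$ with $u=w_{I_2}\cdots w_{I_r}\in W_{I_1}$. Lengths add in $w_{I_1}=wu^{-1}$, so $\sigma_w=\sigma_{w_{I_1}}\iota(\sigma_u)$. The claim follows by induction on $r$ and (R2).
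\end{proof}

We allow arbitrary signs $\epsilon_1,\dots,\epsilon_r$, and put $\Phi=\Theta_{I_1}^{\epsilon_1}\cdots\Theta_{I_r}^{\epsilon_r}$. For $L\in\SS_\mu$ define
\begin{equation}\label{eq:p}
\Lambda_\cZ(L)=\bigcup_{a=1}^r\Lambda_{I_a}(L),\qquad
p(L)=\sum_{a=1}^r\Big(\hgt_{I_a}(w_{I_{a+1}}\cdots w_{I_r}\mu)+\epsilon_a\hgt_{I_a}(\tau_{I_a}(L))\Big).
\end{equation}

\begin{Proposition}\label{prop:chain}
For every $L\in\SS$ we have $\Phi L\equiv\xi_\cZ(L)[p(L)]\pmod{\xi_\cZ\Lambda_\cZ(L)}$.
\end{Proposition}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Put $J=I_1$ and $S=\xi_\cZ\Lambda_\cZ(L)$. Let $\Phi',\xi',\Lambda',p'$ be the data of the chain $(I_2,\dots,I_r)$, so that
\begin{equation}\label{eq:ind}
\Phi'L\equiv\xi'(L)[p'(L)]\pmod{\xi'\Lambda'(L)}.
\end{equation}
Each $\xi_{I_a}$ preserves every $J$-component. For $M\below_JL$, Lemma \ref{lem:cell} therefore gives
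\[
\Lambda_J(\xi'M)=\Lambda_J(M)\subseteq\Lambda_J(L)=\xi_\cZ\Lambda_J(L)\subseteq S.
\]
By Proposition \ref{prop:long}, $\Theta_J^{\epsilon_1}(\xi'M)$ is then congruent modulo $S$ to a shift of $\xi_\cZ(M)$. For $M=L$, the shift is the summand $a=1$ of $p(L)$. For $M\in\Lambda'(L)$ we have $M\below_JL$ and $\xi_\cZ(M)\in S$, so $\Theta_J^{\epsilon_1}(\xi'M)\in D_S$. By (M2) we may thus apply $\Theta_J^{\epsilon_1}$ to \eqref{eq:ind}, and the result is the required congruence.
\end{proof}

It remains to express this in terms of filtrations.

\begin{Definition}\label{def:filt}
A \emph{$J$-filtration} is a chain of $J$-closed sets from $\varnothing$ to $\SS$ such that the $\fg_J$-module $\CC S/\CC S'$ is isotypic for any consecutive terms $S'\subset S$. A \emph{$\cZ$-filtration} is a chain $\varnothing=\SS(0)\subset\dots\subset\SS(m)=\SS$ that contains an $I_a$-filtration as a subchain for each $a$.
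\end{Definition}

The recursive definition in \cite[Definition 3.10]{GY} yields filtrations of this kind: to obtain the $I_a$-filtration, lift those of the subquotients to $\cC$ and concatenate them.

A $\cZ$-filtration always exists. Refine each $\preceq_{I_a}$ to a total order, and filter $\SS$ by the lexicographic order on the tuples $(\tau_{I_1}(L),\dots,\tau_{I_r}(L))$. By Lemma \ref{lem:cell},
\begin{equation}\label{eq:lex}
M\below_{I_a}L\quad\Longrightarrow\quad\tau_{I_b}(M)\preceq_{I_b}\tau_{I_b}(L)\ \text{ for all } b\le a.
\end{equation}
So the subchain that records only the first $a$ entries consists of $I_a$-closed sets. Each of its steps adds $I_a$-components of a single highest weight, and is therefore isotypic.

\begin{Theorem}\label{thm:main}
Let $\SS(\bullet)$ be any $\cZ$-filtration, let $\mu$ be a weight, and put $B(k)=\SS(k)\cap\SS_\mu$. Each $\tau_{I_a}$ takes a single value $\lambda_a^k$ on $\SS(k)\setminus\SS(k-1)$, so the function $p$ of \eqref{eq:p} takes a single value $p(k)$ on $B(k)\setminus B(k-1)$. The equivalence
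\[
\Phi:D^b(\cC_\mu)\to D^b(\cC_{w\mu})
\]
is perverse with respect to $(B(\bullet),\xi_\cZ B(\bullet),p)$, and it induces the bijection $\xi_\cZ$.

In particular this holds for $\Theta_w$, with $\epsilon_a=(-1)^{a-1}$. In weight zero its perversity function is
\[
p(k)=\sum_{a=1}^r(-1)^{a-1}\hgt_{I_a}(\lambda_a^k).
\]
\end{Theorem}

\begin{proof}
Let $L\in\SS(k)\setminus\SS(k-1)$ and fix $a$. Let $S'\subset S$ be the consecutive terms of the $I_a$-filtration with $S'\subseteq\SS(k-1)$ and $\SS(k)\subseteq S$. Let $\lambda^k_a$ be the highest weight of $\CC S/\CC S'$. The set $S\setminus S'$ is a union of $I_a$-components, and their highest elements are highest weight vectors of this isotypic module. So $\tau_{I_a}=\lambda_a^k$ on $S\setminus S'$.

Now $\Lambda_{I_a}(L)$ is contained in $S$, and by Lemma \ref{lem:cell} it does not meet $S\setminus S'$. It is therefore contained in $S'$. As $a$ was arbitrary, $\Lambda_\cZ(L)\subseteq\SS(k-1)$.

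For $L$ of weight $\mu$, project the congruence of Proposition \ref{prop:chain} to the summand $D^b(\cC_{w\mu})$. This gives the hypothesis of Lemma \ref{lem:crit}. The assertions about $\Theta_w$ follow from Lemma \ref{lem:braid}.
\end{proof}

\begin{Remark}
In \emph{\cite[Theorem 3.12]{GY}} the perversity function is stated without the signs $(-1)^{a-1}$. That function belongs to $\Theta_{I_1}\cdots\Theta_{I_r}$, which is the functor treated in the proof there, and it is the case $\epsilon_1=\dots=\epsilon_r=1$ of Theorem \ref{thm:main}. For $\Theta_w$ the signs are needed. Take the adjoint representation of $\fsl_3$ and $\cZ=(I,\{1\})$, so that $w=s_1s_2$. In weight zero $\Theta_w$ has terms only in degrees $-2,-1,0$. The signed formula gives the shifts $2$ and $1$, while the unsigned one would give $2$ and $3$. The two functions have the same parity, so the combinatorial results of \emph{\cite{GY}} are not affected by this correction.
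\end{Remark}

\section{Combinatorial applications}\label{sec:4}

\subsection{The action of a separable element}
Following \cite{GY}, write $M<_\cZ L$ if $\tau_{I_a}(M)\neq\tau_{I_a}(L)$ for some $a$, and $\tau_{I_a}(M)\prec_{I_a}\tau_{I_a}(L)$ for the least such $a$. The precise form of Theorem \ref{thm:B} is as follows.

\begin{Theorem}\label{thm:comb}
For every $L\in\BB$ there are integers $c_M$ such that
\[
w_\cZ\cdot[L]=\pm[\xi_\cZ L]+\sum_{M\in\BB,\ M<_\cZ L}c_M[\xi_\cZ M],
\]
and the sign depends only on $(\tau_{I_1}(L),\dots,\tau_{I_r}(L))$.
\end{Theorem}

\begin{proof}
By (R1), $\Phi$ acts on $U$ as $w_\cZ$. Taking classes in Proposition \ref{prop:chain} gives the formula, with sign $(-1)^{p(L)}$ and with $M$ ranging over $\BB\cap\Lambda_\cZ(L)$. If $M\in\Lambda_{I_a}(L)$, then $M<_\cZ L$ by \eqref{eq:lex} and Lemma \ref{lem:cell}.
\end{proof}

\subsection{Canonical bases}
Two known identifications turn this into a statement about familiar bases. Webster showed that a tensor product of irreducible $\fg$-modules has a categorification whose simple objects give the dual canonical basis \cite[Corollaries 2.4 and 8.10]{W}. For $\fg=\fsl_n$ and $\lambda\vdash n$, the zero weight space of the irreducible module of highest weight $\lambda$, with its dual canonical basis, is the Specht module $S^\lambda$ with its Kazhdan--Lusztig basis \cite{Sk}, \cite[Section 4]{Rh}. Some conventions introduce a twist by the sign character here, which only changes the overall sign. We thus recover \cite[Theorems 1.4 and 1.6]{GY}.

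\begin{Corollary}
A separable element acts by a bijection, up to signs and lower-order terms, on the weight zero part of the dual canonical basis of any tensor product of irreducible $\fg$-modules. The same holds for a separable permutation acting on the Kazhdan--Lusztig basis of any Specht module.
\end{Corollary}

\end{document}
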